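\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Richness by Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and Kattwinkel show that continuous moment sets and metric neighborhoods are \emph{rich}: priors that approach such an ambiguity set weakly also approach it in total variation. Payoff guarantees over these sets therefore survive a slight misspecification of the prior. We give a short, elementary proof of this theorem in full generality, allowing unbounded moment functions and unbounded Wasserstein costs. A single reweighting of the prior replaces the truncation, tightness, and duality arguments of the original proof.
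\end{abstract}

\noindent Keywords: robust mechanism design; ambiguity sets; total variation

\section{Introduction}

A maxmin designer ranks mechanisms by their worst expected payoff over a set of priors. The resulting guarantee can fail badly when the true prior lies just outside that set. \citet{BK} ask which sets rule out such failures. Their main positive theorem gives two answers: sets defined by continuous moment restrictions, and neighborhoods in a suitable metric. In both cases, a prior that is weakly close to the set can be moved into it by relocating a little probability.

An example shows why this takes an argument. A seller knows only that the buyer's valuation, which lies in $\R_+$, has mean $1$. Consider the priors
\[
 \pi_n=(1-\tfrac1n)\,\delta_{1/n}+\tfrac1n\,\delta_{n^2}
 \qquad\text{and}\qquad
 \nu_n=(1-\tfrac1n)\,\delta_{0}+\tfrac1n\,\delta_{n}.
\]
Both sequences converge weakly to $\delta_0$, and each $\nu_n$ has mean $1$. We would like a prior with mean $1$ that nearly agrees with $\pi_n$. The prior $\nu_n$ will not do, because its support is disjoint from that of $\pi_n$. Nor can we mix a little of some other prior into $\pi_n$, because the mean of $\pi_n$ diverges.

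Instead, sort the valuations into bins of width $\eps$. Give each bin the probability that $\nu_n$ gives it, but spread this probability within the bin as $\pi_n$ does (or arbitrarily, if $\pi_n$ leaves the bin empty). For large $n$, one such prior is
\[
 \rho_n=(1-\tfrac1n)\,\delta_{1/n}+\tfrac1n\,\delta_{n}.
\]
It nearly agrees with $\pi_n$, since the two sets of bin probabilities nearly agree. Its mean is within $\eps$ of $1$, since it can be obtained from $\nu_n$ by moving mass within bins. Now mixing in a little of $\delta_0$ makes the mean exactly $1$.

We show that these two steps, reweighting and mixing, prove the whole theorem. The mixing step is Ball and Kattwinkel's. Our simplification is the reweighting step. It treats moments and Wasserstein distances together, and it never needs to ask whether they are bounded.

Section~\ref{sec:model} recalls the definitions. Section~\ref{sec:result} states the theorem and the two steps. Section~\ref{sec:literature} compares the argument with earlier work, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proofs} gives complete proofs.

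\section{Model}\label{sec:model}

The setting and terminology come from \citet{BK}.

\subsection{Uniform robustness and richness}

Let $\Theta$ be a Polish space of states. The set $\Delta(\Theta)$ of priors (Borel probability measures) carries the weak topology. An \emph{ambiguity set} is any nonempty $\Pi\subseteq\Delta(\Theta)$. We write $\ang{v,\mu}=\int v\,d\mu$ and $\tv{\mu-\nu}=\sup_A|\mu(A)-\nu(A)|$, where $A$ ranges over Borel sets.

A \emph{decision environment} consists of a measurable space $X$ and a bounded, measurable utility $u\colon X\times\Theta\to\R$. For a social choice function, that is, a measurable map $f\colon\Theta\to\Delta(X)$, let $(u\circ f)(\theta)$ be the expected utility of the lottery $f(\theta)$ in state $\theta$.

\begin{defn}[Uniform robustness and richness]
Say that a sequence of priors \emph{approaches} $\Pi$ if it has a weak limit in the closure of $\Pi$. The set $\Pi$ is \emph{uniformly robust} if, for all decision environments and all $(\pi_n)$ approaching $\Pi$,
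\begin{equation}\label{eq:uniform}
 \liminf_n\ \inf_f\Big[\ang{u\circ f,\pi_n}-\inf_{\nu\in\Pi}\ang{u\circ f,\nu}\Big]\ge 0 .
\end{equation}
It is \emph{rich} if each $(\pi_n)$ approaching $\Pi$ satisfies $\tv{\pi_n-\pi_n'}\to0$ for some sequence $(\pi_n')$ in $\Pi$.
\end{defn}

Put $\dist(\mu,\Pi)=\inf_{\nu\in\Pi}\tv{\mu-\nu}$. Then richness says exactly that $\dist(\pi_n,\Pi)\to0$ whenever $(\pi_n)$ approaches $\Pi$.

\subsection{Ambiguity sets}

\paragraph{Moment sets}
Let $g\colon\Theta\to\R^m$ be continuous, and put $K=\conv g(\Theta)$. Let $Y\subseteq\R^m$ be \emph{star-$g$-interior}: for some point $y_0$ in the relative interior of $K$, the segment $[y_0,y]$ lies in $Y\cap K$ whenever $y$ does. The associated \emph{continuous moment set} is
\[
 M(g,Y)=\{\mu\in\Delta(\Theta): g\text{ is $\mu$-integrable and }\ang{g,\mu}\in Y\}.
\]

\paragraph{Metric neighborhoods}
For a distance $D$ on $\Delta(\Theta)$, a nonempty set $C$ of priors, and $r>0$, put
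\[
 N_D(C,r)=\Big\{\mu\in\Delta(\Theta):\inf_{\zeta\in C}D(\mu,\zeta)\le r\Big\}.
\]
We consider two kinds of distance. A \emph{weak, convex metric} induces the weak topology and is jointly convex in its two arguments. The \emph{Wasserstein distance} of a metric $d$ inducing the topology of $\Theta$ is $W(\mu,\nu)=\inf\E[d(T,T')]$. Here the infimum runs over \emph{couplings} of $\mu$ and $\nu$, meaning pairs of random states with $T\sim\mu$ and $T'\sim\nu$. If $d$ is unbounded, then $W$ can be infinite, and it is not weakly continuous.

\section{Obtaining richness}\label{sec:result}

\subsection{The theorem}

The following statement combines Propositions 5 and 6 and Remark 3 of \citet{BK}.\footnote{Numbering follows the revised version of their paper.}

\begin{prop}[Rich ambiguity sets]\label{res:main}
An ambiguity set $\Pi$ is rich and uniformly robust in each of the following cases:
\begin{enumerate}[label=(\roman*)]
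 \item $\Pi$ is a continuous moment set $M(g,Y)$;
 \item $\Pi=N_D(C,r)$, where $D$ is a weak, convex metric;
 \item $\Pi=N_D(C,r)$, where $D$ is the Wasserstein distance of a metric $d$, bounded or not, that induces the topology of $\Theta$.
\end{enumerate}
\end{prop}

To treat the cases together, we give the symbols $D$ and $r$ a meaning in case (i) as well. There, let
\[
 D(\mu,\nu)=|\ang{g,\mu}-\ang{g,\nu}|
\]
if $g$ is integrable under both priors, and let $D(\mu,\nu)=\infty$ otherwise. Choose $r>0$ so that $K$ contains every point of its affine hull within Euclidean distance $r$ of $y_0$.

\subsection{Reweighting and mixing}

The first step makes no reference to the ambiguity set.

\begin{lem}[Reweighting]\label{res:reweight}
Let $\ell$ be a continuous pseudometric on $\Theta$, and let $\eps>0$. Suppose that $(\pi_n)$ and $(\nu_n)$ converge weakly to the same prior $\pi$. Then there are priors $\rho_n$ with $\tv{\rho_n-\pi_n}\to0$ such that, for each $n$, some coupling $(T,T')$ of $\rho_n$ and $\nu_n$ satisfies $\ell(T,T')<\eps$ almost surely.
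\end{lem}

The construction is the one in the introduction, except that the bins have blurred edges, so that their probabilities are continuous in the prior. Equivalently, take a noisy signal that locates the state to within $\eps$. The prior $\rho_n$ averages the posteriors of $\pi_n$ using the signal probabilities of $\nu_n$.

With $\ell(\theta,\theta')=|g(\theta)-g(\theta')|$ in case (i), or $\ell=d$ in case (iii), the coupling gives $D(\rho_n,\nu_n)<\eps$. The second step removes this remaining error.

\begin{lem}[Mixing]\label{res:mix}
In each case of Proposition~\ref{res:main}, suppose that $\nu\in\Pi$ and $D(\rho,\nu)<\eps$. Then there is a prior $\zeta$ for which
\[
 \rho'=\frac{r\rho+\eps\zeta}{r+\eps}
\]
belongs to $\Pi$. In particular, $\dist(\rho,\Pi)\le\eps/r$.
\end{lem}

Together, the lemmas give $\limsup_n\dist(\pi_n,\Pi)\le\eps/r$ for every $\eps>0$, which is richness.

\begin{rem}[Higher-order Wasserstein distances]\label{rem:p}
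For $1<p<\infty$, the distance $W_p(\mu,\nu)=\inf(\E[d(T,T')^p])^{1/p}$ is generally not convex, so it falls outside Proposition~\ref{res:main}. The same proof shows that its neighborhoods are rich and uniformly robust; see Appendix~\ref{sec:proof_p}.
\end{rem}

\section{Related literature}\label{sec:literature}

The only earlier proof of Proposition~\ref{res:main} that we know is that of \citet{BK}. They first reduce richness to an approximate version by diagonalization. To handle unbounded functions, they prove a truncation lemma (their Lemma 2), which uses Prokhorov's tightness theorem to splice the tail of one sequence of priors onto the body of another. For unbounded Wasserstein costs, they further invoke Kantorovich duality and compare two dual norms. Lemma~\ref{res:reweight} replaces the truncation lemma and the duality argument, and working with $\dist(\cdot,\Pi)$ removes the diagonalization. We keep three things from their proof: the comparison with a sequence inside $\Pi$, the mixtures in Lemma~\ref{res:mix} (with a fixed weight in place of their variable one), and the passage from richness to uniform robustness.

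Mixing toward an interior point is also the idea behind the error bound of \citet{Robinson}. For moment sets, \citet{SunXu} and \citet{LPX} bound the distance from a prior to the set by the violation of the moment constraints. When $g$ is unbounded, weak convergence does not control this violation, as the opening example shows.

The ingredients of Lemma~\ref{res:reweight} are classical, and we claim only their use here. Changing the probabilities of cells while keeping the conditional distributions is the updating rule of \citet{Jeffrey}; see also \citet{DZ}. Our total variation estimate is the argument of \citet{Scheffe}. That a small weak perturbation splits into a short move of all the mass and an arbitrary move of a little mass goes back to \citet{Strassen}; \citet[Proposition 2.1]{AWZJM} state this decomposition for ambiguity sets. Coupling cell by cell is familiar from the proof of Skorokhod's representation theorem \citep[Theorem 6.7]{Billingsley}. We use none of these results as an input.\footnote{A reader willing to quote Skorokhod's theorem can shorten the proof of Lemma~\ref{res:reweight} further. The theorem realizes any weakly convergent sequence of priors on a Polish space as the laws of an almost surely convergent sequence of random states. Applied to $\pi_1,\nu_1,\pi_2,\nu_2,\dots$, it gives $T_n\sim\pi_n$ and $T_n'\sim\nu_n$ with $\ell(T_n,T_n')\to0$ almost surely. Let $\rho_n$ be the law of the state that equals $T_n$ if $\ell(T_n,T_n')<\eps$ and equals $T_n'$ otherwise.}

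\section{Conclusion}\label{sec:conclusion}

Moment sets and Wasserstein neighborhoods are rich for the same reason. Moving every state a short distance changes the relevant constraint only slightly, however heavy the tails of the prior, and a small mixture repairs the change. Reweighting shows that, up to a vanishing amount of probability, these short moves are the only perturbations one needs to consider.

\appendix

\section{Main proofs}\label{sec:proofs}

\subsection{Preliminaries}

We use three textbook facts, all of which the original proof also uses.
\begin{enumerate}[label=(F\arabic*)]
 \item The weak topology on $\Delta(\Theta)$ is metrizable \citep[Theorem 15.12]{AB}.
 \item The distance $W$, with values in $[0,\infty]$, satisfies the triangle inequality, as does each $W_p$ \citep[Chapter 6]{Villani}. Also, $W$ and $W_p^p$ are convex, because a mixture of couplings is a coupling of the mixtures.
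 \item If an integrable random vector lies almost surely in a convex set $K\subseteq\R^m$, then its mean lies in $K$.\footnote{Induct on the dimension of $K$, the case of a point being trivial. If the mean were outside $K$, then some affine function, nonconstant on $K$, would be nonnegative on $K$ and nonpositive at the mean. It would vanish at the random vector almost surely. This confines the vector, and hence its mean, to a convex subset of $K$ of lower dimension, a contradiction.}
\end{enumerate}

\subsection{Proof of Lemma~\ref{res:reweight}}

Let $(\theta_i)_{i\ge1}$ be dense in $\Theta$. Since $\ell$ is continuous, the sets $B_i=\{\theta:\ell(\theta,\theta_i)<\eps/2\}$ cover $\Theta$. Put
\[
 h_i(\theta)=2^{-i}\big(\eps/2-\ell(\theta,\theta_i)\big)_+
 \qquad\text{and}\qquad
 \varphi_i=\frac{h_i}{\sum_j h_j}.
\]
The series converges uniformly and has a positive sum. So the functions $\varphi_i\colon\Theta\to[0,1]$ are continuous, they sum to $1$, and $\varphi_i$ vanishes outside $B_i$.

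For any prior $\mu$, let $\mu^i$ be the prior with density $\varphi_i/\ang{\varphi_i,\mu}$ with respect to $\mu$; if $\ang{\varphi_i,\mu}=0$, let $\mu^i=\delta_{\theta_i}$. Then $\mu^i(B_i)=1$ and $\mu=\sum_i\ang{\varphi_i,\mu}\,\mu^i$. Define
\[
 \rho_n=\sum_i\ang{\varphi_i,\nu_n}\,\pi_n^i .
\]
The measure $\sum_i\ang{\varphi_i,\nu_n}\,\pi_n^i\otimes\nu_n^i$ has marginals $\rho_n$ and $\nu_n$. It is concentrated on $\bigcup_i(B_i\times B_i)$, where $\ell<\eps$, so it is the required coupling.

Finally, $\rho_n$ and $\pi_n$ are mixtures of the same priors $\pi_n^i$. Their distance is therefore at most the weight that they do not share:
\[
 \tv{\rho_n-\pi_n}\le 1-\sum_i\min\{\ang{\varphi_i,\nu_n},\ang{\varphi_i,\pi_n}\}.
\]
The $i$th minimum converges to $\ang{\varphi_i,\pi}$, and these limits sum to $1$. By Fatou's lemma, the right side tends to $0$. \qed

\subsection{Proof of Lemma~\ref{res:mix}}

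\paragraph{Moment sets}
Put $x=\ang{g,\rho}$ and $y=\ang{g,\nu}\in Y$. Both points lie in $K$ by (F3), and $|y-x|<\eps$. By the choice of $r$, the point $y_0+(r/\eps)(y-x)$ lies in $K=\conv g(\Theta)$, so it equals $\ang{g,\zeta}$ for some finitely supported prior $\zeta$. Then
\[
 \ang{g,\rho'}=\frac{rx+\eps y_0+r(y-x)}{r+\eps}=\frac{ry+\eps y_0}{r+\eps}\in[y_0,y]\subseteq Y .
\]

\paragraph{Metric neighborhoods}
In cases (ii) and (iii), $D$ is convex and satisfies the triangle inequality. Since $\nu\in N_D(C,r)$ and $D(\rho,\nu)<\eps$, some $\zeta\in C$ has $D(\rho,\zeta)<r+\eps$. By convexity,
\[
 D(\rho',\zeta)\le\frac{r}{r+\eps}\,D(\rho,\zeta)<r .
\]

In every case, $\rho'\in\Pi$ and $\tv{\rho'-\rho}\le\eps/(r+\eps)\le\eps/r$. \qed

\subsection{Proof of Proposition~\ref{res:main}}

Let $(\pi_n)$ converge to a prior $\pi$ in the closure of $\Pi$. By (F1), some sequence $(\nu_n)$ in $\Pi$ also converges to $\pi$.

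\paragraph{Richness}
Fix $\eps>0$. There are priors $\rho_n$ with $\tv{\rho_n-\pi_n}\to0$ and $D(\rho_n,\nu_n)<\eps$ for all large $n$. In case (ii), take $\rho_n=\pi_n$. Otherwise, apply Lemma~\ref{res:reweight}, with $\ell(\theta,\theta')=|g(\theta)-g(\theta')|$ in case (i) and $\ell=d$ in case (iii). The coupling gives
\[
 D(\rho_n,\nu_n)\le\E[\ell(T,T')]<\eps ,
\]
where in case (i) the function $g$ is $\rho_n$-integrable because $|g(T)|\le|g(T')|+\eps$. Lemma~\ref{res:mix} now yields, for all large $n$,
\[
 \dist(\pi_n,\Pi)\le\tv{\pi_n-\rho_n}+\eps/r .
\]
Letting $n\to\infty$ and then $\eps\to0$ shows that $\dist(\pi_n,\Pi)\to0$.

\paragraph{Uniform robustness}
For every $f$ and every $\nu\in\Pi$, we have $\ang{u\circ f,\pi_n}\ge\ang{u\circ f,\nu}-2\|u\|_\infty\tv{\pi_n-\nu}$. Hence the bracket in \eqref{eq:uniform} is at least $-2\|u\|_\infty\dist(\pi_n,\Pi)$. This bound does not depend on $f$, and it tends to $0$. \qed

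\subsection{Proof of Remark~\ref{rem:p}}\label{sec:proof_p}

Let $\Pi=N_{W_p}(C,r)$. Lemma~\ref{res:reweight} with $\ell=d$ gives $W_p(\rho_n,\nu_n)<\eps$, so some $\zeta\in C$ has $W_p(\rho_n,\zeta)<r+\eps$. Put $t=(r/(r+\eps))^p$. By the convexity of $W_p^p$, the prior $t\rho_n+(1-t)\zeta$ is within $W_p$-distance $r$ of $\zeta$. Thus $\dist(\rho_n,\Pi)\le1-t\le p\eps/r$, and the rest of the proof is unchanged. \qed

\end{document}
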